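# A half-page proof of Rosenfeld's growth bound for subshifts, over every group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenfeld proved that a subshift over a countable amenable group has growth at least $\beta$ whenever its forbidden patterns satisfy $|A|-\sum_f |f|\beta^{1-|f|}\ge\beta$. His proof combines an inductive count with a comparison of local and global growth, which uses Følner sequences and Shearer's inequality. We give a self-contained proof that uses only compactness, one extremal choice and a union bound. It works over every group, so the amenability hypothesis can be dropped.

## 1. The theorem

Let $A$ be a finite alphabet and $G$ a group. A *pattern* is a map $p$ from a finite set $\operatorname{dom}p\subseteq G$ to $A$. Its size is $|p|=|\operatorname{dom}p|$. Its *translate* by $g\in G$ is the pattern $gp$ with domain $g\operatorname{dom}p$ given by $(gp)(gs)=p(s)$. A map *contains* $p$ if it is defined on all of $\operatorname{dom}p$ and agrees with $p$ there.

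Fix a set $\mathcal F$ of nonempty *forbidden* patterns, possibly infinite. A map is *admissible* if it contains no translate of a forbidden pattern. For $T\subseteq G$, let $L(T)$ be the set of admissible maps $T\to A$. The subshift defined by $\mathcal F$ is $X=L(G)$. For finite $S\subseteq G$, put
$$X_S=\{x|_S : x\in X\}.$$

The *growth* of $X$ is $\alpha(X)=\inf_S|X_S|^{1/|S|}$, taken over nonempty finite $S$. For infinite $G$, this equals $\lim_n\min_{|S|=n}|X_S|^{1/n}$. If $G$ is countable and amenable, the *entropy* of $X$ is $h(X)=\lim_n \log|X_{S_n}|/|S_n|$, where $(S_n)$ is a Følner sequence.

**Theorem 1.** *Let $G$ be any group, and suppose that $\beta>0$ satisfies*
$$|A|-\sum_{f\in\mathcal F}|f|\,\beta^{1-|f|}\ \ge\ \beta. \tag{1}$$
*Then $|X_S|\ge\beta^{|S|}$ for every finite $S\subseteq G$. In particular $\alpha(X)\ge\beta$, and $h(X)\ge\log\beta$ if $G$ is countable and amenable.*

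### Previous work

For countable amenable groups, this is the main theorem of Rosenfeld [7, Theorem 12]. (We use the numbering of the arXiv version.) For other countable groups, [7] concludes only that $X\ne\emptyset$.

The simplest earlier proof that I know of is the original one, which has two parts.

* An induction shows that $|L(T\cup\{v\})|\ge\beta|L(T)|$ for finite $T$ and $v\notin T$. Hence $|L(T)|\ge\beta^{|T|}$. This is the counting method of [6], put in general form by Wanless and Wood [9].
* Members of $L(T)$ need not extend to $G$. A second and much longer argument [7, Theorem 5] shows that $|L(T)|$ and $|X_T|$ have the same growth rate. It uses symmetric Følner sequences, a hierarchy of $t$-extendable patterns, Shearer's entropy inequality and compactness. Its conclusion fails, for some $\mathcal F$, over every countable non-amenable group [7, Theorem 8].

Earlier, Aubrun, Barbieri and Thomassé [2] obtained a nonemptiness criterion from the Lovász Local Lemma. Bernshteyn [3] used that lemma to bound the growth over all countably infinite groups, under a hypothesis more restrictive than (1); see Section 3. For forbidden words in one dimension, Miller [5] gave a short proof of nonemptiness, which Rosenfeld and Shen [8] recast as a game.

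### What is new

The proof below eliminates the second part of Rosenfeld's argument. His count rests on the fact that few admissible maps contain a given piece of a *forbidden* pattern. The same estimate holds for *allowed* patterns, and it forces them to be numerous. One inequality, used twice, therefore proves the whole theorem. An extremal choice supplies that inequality directly, in place of the induction.

Besides being shorter, the proof removes amenability. It also gives a stronger covering bound at no extra cost (Corollary 2).

The count of extensions in Step 3 is Rosenfeld's. Inequality (2) is a "spreadness" property, and obtaining spreadness by an extremal choice is a familiar device in work on sunflowers, such as [1]. For the Local Lemma, the analogous idea of estimating events other than the bad ones appears in [4]. No result from these papers is used in the proof.

## 2. Proof of Theorem 1

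Put $P=X_S$.

**Step 1: pass to a finite set.** Every element of $A^G$ contains a member of $P$ or a translate of a forbidden pattern. Containing a given pattern is an open condition and $A^G$ is compact, so finitely many of these patterns suffice. Let $W$ be the union of their domains. Then $W$ is finite, and every member of $L(W)$ contains a member of $P$.

**Step 2: make an extremal choice.** Among the sets $T\subseteq W$ that maximize $|L(T)|/\beta^{|T|}$, choose a largest one. The empty set has ratio $1$, so $L(T)\neq\emptyset$.

Let $p$ be any pattern with $\operatorname{dom}p\subseteq T$. A member of $L(T)$ that contains $p$ is determined by its restriction to $T\setminus\operatorname{dom}p$, and this restriction is admissible. So, by the choice of $T$,
$$\#\{x\in L(T): x\text{ contains }p\}\ \le\ |L(T\setminus\operatorname{dom}p)|\ \le\ \beta^{-|p|}\,|L(T)|. \tag{2}$$

**Step 3: apply (2) to the forbidden patterns.** We claim that $T=W$. Suppose instead that $v\in W\setminus T$. The members of $L(T)$ have $|A|\,|L(T)|$ extensions to $T\cup\{v\}$ in all.

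An inadmissible extension contains some $gf$ with $f\in\mathcal F$ and $v\in\operatorname{dom}(gf)\subseteq T\cup\{v\}$. For each $f$ there are at most $|f|$ such $g$, because $g\in v(\operatorname{dom}f)^{-1}$. Each such $gf$ prescribes the letter at $v$ and a pattern of size $|f|-1$ in $T$. By (2), it is contained in at most $\beta^{1-|f|}|L(T)|$ extensions. Hence
$$|L(T\cup\{v\})|\ \ge\ \Big(|A|-\sum_{f\in\mathcal F}|f|\beta^{1-|f|}\Big)|L(T)|\ \ge\ \beta\,|L(T)|.$$
So $T\cup\{v\}$ is a larger maximizer, a contradiction.

**Step 4: apply (2) to the allowed patterns.** Since $T=W$, every member of $L(T)$ contains some $p\in P$. By (2),
$$|L(T)|\ \le\ \sum_{p\in P}\beta^{-|p|}\,|L(T)|.$$
Dividing by $|L(T)|$ gives $1\le |X_S|\,\beta^{-|S|}$. ∎

## 3. What else the proof gives

The proof of Theorem 1 is complete, and nothing below is needed for it.

### Covers

Until its last line, the proof uses only that every member of $X$ contains a member of $P$. So it also proves the following.

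**Corollary 2.** *Assume (1). If $P$ is any set of patterns such that every $x\in X$ contains a member of $P$, then*
$$\sum_{p\in P}\beta^{-|p|}\ge1.$$

Bernshteyn [3] defines the *width* of $X$ as the infimum of those $t\ge0$ for which some such set $P$ of nonempty patterns has $\sum_{p\in P}2^{-t|p|}\le1$. Corollary 2 shows that the width is at least $\log_2\beta$.

The first assertion of the main theorem of [3] is this same bound. In our notation, its hypothesis is
$$1<\beta<|A|\prod_{f\in\mathcal F}\big(1-\beta^{-|f|}\big)^{|f|}. \tag{3}$$
Since $(1-u)^{-1}\ge1+u$ for $0\le u<1$, condition (3) gives
$$|A|\ >\ \beta\prod_{f}\big(1+\beta^{-|f|}\big)^{|f|}\ \ge\ \beta\Big(1+\sum_f|f|\beta^{-|f|}\Big),$$
which implies (1). The converse fails: take $|A|=3$, $\beta=2$ and a single forbidden pattern of size $2$.

Thus Section 2 proves a common strengthening of Rosenfeld's growth bound and Bernshteyn's width bound. We do not address the other conclusions of Bernshteyn's theorem.

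### No group is needed

The group was used only to count the translates through a point. Let $V$ be any set, with weights $\beta_v>0$ for $v\in V$, and write $\beta(D)=\prod_{v\in D}\beta_v$. Let $\mathcal B$ be a set of nonempty patterns on $V$ such that
$$|A|-\sum_{b\in\mathcal B:\ v\in\operatorname{dom}b}\frac{\beta_v}{\beta(\operatorname{dom}b)}\ \ge\ \beta_v\qquad\text{for every }v\in V.$$
Then the maps $V\to A$ that contain no member of $\mathcal B$ have at least $\beta(S)$ distinct restrictions to each finite $S\subseteq V$.

To see this, maximize $|L(T)|/\beta(T)$ in Step 2. The factor $\beta^{-|p|}$ in (2) becomes $1/\beta(\operatorname{dom}p)$. Step 3 then gives $|L(T\cup\{v\})|\ge\beta_v|L(T)|$, and Step 4 gives the stated bound.

## Appendix: the variant for words

Rosenfeld also shows that the factor $|f|$ in (1) can be dropped when $G=\mathbb Z$ and the forbidden patterns are words [7, Corollary 19]. We include a short proof of this separate statement for completeness. Unlike Section 2, it keeps the idea of entropy averaging used in [7].

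**Proposition 3.** *Let $G=\mathbb Z$, and let the domain of every $f\in\mathcal F$ be an interval. If $\beta>0$ and $|A|-\sum_f\beta^{1-|f|}\ge\beta$, then $|X_S|\ge\beta^{|S|}$ for every finite $S\subseteq\mathbb Z$.*

*Proof.* Run Steps 2 and 3 with $W=[1,N]$, allowing only the sets $T=[1,t]$ with $0\le t\le N$, and taking $v=t+1$. Only one translate of each $f$ ends at $v$. Deleting its domain from $T$ leaves an initial interval, so (2) holds wherever it is needed. Thus $[1,N]$ is a maximizer, and $|L([1,N])|\ge\beta^N$.

By Step 1, there is an $m$ such that $S\subseteq[-m,m]$ and every member of $L([-m,m])$ restricts to a member of $X_S$. Let $N>2m$, and let $x$ be uniformly random in $L([1,N])$. Put $h_i=H(x_i\mid x_1,\dots,x_{i-1})$, where $H$ is Shannon entropy. Then $h_i\le\log|A|$ and $\sum_i h_i\ge N\log\beta$.

For $m<j\le N-m$, the restriction $x|_{j+S}$ takes at most $|X_S|$ values. By the chain rule, and because conditioning does not increase entropy,
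$$\log|X_S|\ \ge\ H(x|_{j+S})\ \ge\ \sum_{s\in S}h_{j+s}.$$
Sum over $j$. For each $s$, exactly $2m$ of the $h_i$ are omitted, so
$$(N-2m)\log|X_S|\ \ge\ |S|\,\big(N\log\beta-2m\log|A|\big).$$
Divide by $N$ and let $N\to\infty$. ∎
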